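# Tight Bounds for Strategyproof Mechanisms with Three or More Heterogeneous Facilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the location of $k$ heterogeneous facilities on a line for $n$ agents with public positions. Each agent privately knows which facilities she accepts and pays her distance to the nearest of them. For $k=2$, a strategyproof constant approximation is known. We show that for $k\ge 3$ the best approximation ratio of a deterministic strategyproof mechanism is $2^{\Theta(k)}n$ for the social cost and $2^{\Theta(k)}$ for the maximum cost. The previous lower bounds were $n/4$ and $3/2$, and the previous upper bounds required well-separated agents. Our mechanism is group strategyproof and works on all instances. We also prove that randomization cannot remove the factor $n$, and that in general metric spaces no deterministic strategyproof mechanism has a finite ratio once $k\ge 80$.

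## 1 Introduction

In a facility location game, a planner places public facilities on the basis of information reported by their users. The planner cannot use payments and wants a *strategyproof* mechanism, under which no user benefits from a false report. Following Procaccia and Tennenholtz [12], such a mechanism is judged by its approximation ratio.

Yuan et al. [16] introduced a model for facilities that differ from one another. The positions of the agents are known, and each agent reports a set of acceptable facilities, of which she uses the nearest. For two facilities on a line, Li, Lu, Yao and Zhang [8] gave a deterministic strategyproof $2.75$-approximation for the social cost. The journal version [7] sharpens the ratio to $1+\sqrt2$ and gives a constant ratio in every metric space. Li et al. found that their mechanism becomes manipulable with three facilities, and asked what can be achieved for $k\ge3$.

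Sha et al. [15] gave a partial answer. For deterministic mechanisms they proved lower bounds of $n/4$ for the social cost and $3/2$ for the maximum cost. For well-separated agents they obtained ratios $2n+1$ and $3$.

This leaves two basic questions.

1. Is a finite ratio possible for every $k$ on arbitrary instances, and if so, what is it? For three identical facilities and private positions, no deterministic anonymous strategyproof mechanism has a finite ratio [4].
2. Does randomization restore a constant ratio, as it does for two or three identical facilities on a line [10, 2]?

### 1.1 Our Contribution

We answer both questions.

| $k\ge3$ facilities | Earlier bounds [15] | This paper |
|---|---|---|
| Line, deterministic, social cost | $\ge n/4$; $\le 2n+1$ if well separated | $2^{\Theta(k)}n$ |
| Line, deterministic, maximum cost | $\ge 3/2$; $\le 3$ if well separated | $2^{\Theta(k)}$ |
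| Line, randomized, social cost | | $\Theta(n)$ for fixed $k$ |
| General metrics, deterministic | | no finite ratio for $k\ge80$ |

The bounds hold for every $\ell_q$ norm of the agents' costs. The social cost is the case $q=1$, and the maximum cost is the case $q=\infty$.

**Main Theorem.** *Let $k\ge3$, $n\ge 2k^2$ and $1\le q\le\infty$. On the line, the best ratio of a deterministic strategyproof mechanism for the $\ell_q$ objective lies between*
$$\tfrac1{80}\,1.01^k\,n^{1/q}\qquad\text{and}\qquad 2k\,4^{k-1}\,n^{1/q}.$$
*A single group strategyproof mechanism achieves the upper bound for all $q$. Every randomized strategyproof mechanism has ratio at least $n^{1/q}/15$.*

Our mechanism merges groups of neighboring agents in a public order and stops as soon as every group can be served. To make this truthful, it merges across gaps of comparable length from left to right, rather than in order of length. This rule costs a factor exponential in $k$.

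Our main lower bound shows that this cost is unavoidable. On a suitable instance, every strategyproof mechanism of finite ratio must resolve a conflict at one of the two ends of a row of agents, although a conflict in the middle is exponentially cheaper. A cycle has no ends, and this gives the impossibility result for general metrics.

### 1.2 Related works

Moulin [11] characterized the anonymous strategyproof rules for one facility on a line. Schummer and Vohra [13] showed that cycles restrict such rules far more than trees do.

For identical facilities and private positions, Lu et al. [10] proved a linear deterministic lower bound and gave a randomized $4$-approximation for $k=2$. Aziz, Mackenzie and Suzuki [2] recently gave a randomized $8$-approximation for $k=3$ on the line. The randomized Equal Cost mechanism of Fotakis and Tzamos [5] works for every $k$, with ratio $n$ for the social cost and $2$ for the maximum cost.

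Serafino and Ventre [14] began the study of heterogeneous facilities, with an agent paying the sum of her distances. See [6] for recent progress on that model, [1] for $k$ facilities that agents may like or dislike, and [3] for a survey.

The closest work is that of Sha et al. [15]. The deterministic linear lower bound is theirs, with a better constant than ours; Theorem 3 extends it to randomized mechanisms. Some copies of their abstract state the upper bounds without the separation hypothesis. Theorem 4 shows that those bounds cannot hold on all instances.

We take from [8] the idea of computing all candidate sites from the public positions. Serving the agents at the smallest feasible scale is also the starting point of Equal Cost [5], and merging across short gaps first is single-linkage clustering.

## 2 Preliminaries

There are $n$ agents and $k$ facilities $F_1,\dots,F_k$. Agent $i$ has a public location $x_i\in\mathbb R$ and a private nonempty set $p_i$ of acceptable facilities. We call $\mathbf p=(p_1,\dots,p_n)$ a *profile*.

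An outcome $\mathbf y\in\mathbb R^k$ builds $F_j$ at $y_j$, and several facilities may share a point. The cost of agent $i$ is
$$cost_i(\mathbf y)=\min_{F_j\in p_i}|x_i-y_j|.$$
We write $COST_q(\mathbf y)$ for the $\ell_q$ norm of the cost vector and $OPT_q$ for its minimum. A mechanism maps locations and a reported profile to an outcome or, if it is randomized, to a distribution over outcomes.

**Definition 1** (strategyproof). A mechanism is *strategyproof* if no agent can lower her expected true cost by misreporting, whatever the others report. A deterministic mechanism is *group strategyproof* if no coalition can misreport so that one member is better off and no member is worse off.

**Definition 2** (approximation ratio). For given $n$, $k$ and $q$, a mechanism has ratio $\rho$ if $\mathbb E[COST_q]\le\rho\cdot OPT_q$ for all locations and profiles.

We use two simple facts. Every agent's cost is at most $COST_q$. If $\nu$ agents have cost at least $c$, then $COST_q\ge \nu^{1/q}c$.

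## 3 Our Strategyproof Mechanism

We define the mechanism and prove its incentive guarantee here. Section 4 bounds its ratio.

### 3.1 The mechanism

**Gaps and batches.** Suppose the agents occupy $m$ distinct locations. The $m-1$ intervals between consecutive locations are the *gaps*. Rank them by length, breaking ties from left to right, and let $g_1\le\dots\le g_{m-1}$ be their lengths. Put $S_j=g_1+\dots+g_j$ and $S_0=0$.

An index $j\in\{0,\dots,m-1\}$ is a *break* if $j=m-1$ or $g_{j+1}>3S_j$. In particular, $0$ is a break. Let $0=j_0<j_1<\dots<j_H=m-1$ be the breaks. *Batch* $h$ consists of the gaps of ranks $j_{h-1}+1,\dots,j_h$, and its *margin* is $\mu_h=g_{j_{h-1}+1}/3$. The margins increase with $h$, and by definition:

* **(P1)** Every gap in batch $h$ or in a later batch has length at least $3\mu_h$.
* **(P2)** The gaps in the batches before $h$ have total length less than $\mu_h$.

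**Blocks and sites.** *Closing* a set of gaps partitions the locations into *blocks*, the maximal runs of locations joined by closed gaps. We close the gaps batch by batch, and **from left to right within each batch**. Let $\Pi_t$ be the partition after $t$ closures. Each closure creates one block from two adjacent blocks, called its *children*.

Every block $B$ of $\Pi_0,\dots,\Pi_{m-1}$ receives a *site* $s(B)$:

* If $B=\{z\}$, then $s(B)=z$.
* If $B$ is created by closing a gap $[u,v]$ of batch $h$, then $s(B)=v-\mu_h$.

None of this depends on the reports.

A partition is *feasible* for a profile if the facilities can be distributed among its blocks so that every agent has an acceptable facility in her own block. Merging blocks preserves feasibility, and the partition with one block is always feasible.

**Mechanism 1.** Find the least $t$ for which $\Pi_t$ is feasible for the reported profile. Take the lexicographically first distribution of the facilities that witnesses this, and build each facility at the site of its block.

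A feasible partition has at most $k$ blocks. So at most $k$ partitions need testing, each against at most $k^k$ distributions, and the running time is polynomial for fixed $k$.

### 3.2 Strategyproofness

The order of the closures and the margins are chosen to make the following lemma true. Its blocks may come from different partitions $\Pi_t$.

**Lemma 1.** *Let $B$ be a block and $z\in B$. If a block $B'\ne B$ satisfies $|z-s(B')|\le|z-s(B)|$, then $B$ has a child that contains both $z$ and $B'$.*

*Proof.* Any two blocks are nested or disjoint, and each site lies in the convex hull of its block. By (P1), a site created in batch $h$ is at distance at least $\mu_h$ from every location. So if $B=\{z\}$, every other site is at positive distance from $z$, and there is no such $B'$.

Now let $B$ be created by closing the gap $[u,v]$ of batch $h$. Let $U$ and $V$ be its left and right children, and write $\mu=\mu_h$ and $s=s(B)=v-\mu$. Let $W$ be the block containing $B$ at the end of batch $h$. Since the batch is closed from left to right, $B$ is an initial segment of $W$, and all gaps inside $V$ belong to earlier batches. By (P2), $V$ has diameter less than $\mu$.

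We show that $s(B')$ is strictly farther from $z$ than $s$ is, unless $B'$ lies in the child containing $z$.

**Case 1.** $B'\not\subseteq W$. Then $h<H$, and (P2) gives $|z-s|\le\operatorname{diam}W<\mu_{h+1}$. If $B'$ is disjoint from $W$, a gap of a later batch separates the two, so $|z-s(B')|\ge3\mu_{h+1}$. Otherwise $B'\supsetneq W$. Then $B'$ is created in a later batch, so $|z-s(B')|\ge\mu_{h+1}$.

**Case 2.** $B'\subseteq W$ and $B'\not\subseteq B$. Let $v'$ be the first location to the right of $V$. It lies in $W$, and the gap just before it belongs to batch $h$. Hence $v'\ge\max V+3\mu$.

If $B'$ is disjoint from $B$, then $s(B')\ge v'$. If $B'\supsetneq B$, then $B'$ is created by closing a gap of batch $h$ to the right of $V$, so $s(B')\ge v'-\mu$. In both cases $s(B')\ge\max V+2\mu$.

For $z\in U$ we get $z<s<s(B')$. For $z\in V$ we get $|z-s|<2\mu\le s(B')-z$.

**Case 3.** $B'$ lies in the child that does not contain $z$. If $z\in U$, then $z<s<v\le s(B')$. If $z\in V$, then $s(B')\le u<s<z$. ∎

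**Theorem 1.** *Mechanism 1 is group strategyproof.*

*Proof.* Let the mechanism stop at $\Pi_t$ on the true profile and at $\Pi_{t'}$ after a coalition misreports. Suppose that no member loses and some member gains.

Let $B_i\in\Pi_t$ be the block of member $i$. Her truthful cost is at most $|x_i-s(B_i)|$. So after the deviation, a facility that she truly accepts is assigned to some block $B_i'\in\Pi_{t'}$ with
$$|x_i-s(B_i')|\le|x_i-s(B_i)|.$$
By Lemma 1, either $B_i'=B_i$, or a child of $B_i$ contains both $x_i$ and $B_i'$. For a member who gains, we may take the inequality to be strict. For her $B_i'\subsetneq B_i$, which forces $t'<t$.

Thus $\Pi_{t'}$ refines $\Pi_{t-1}$. Take the distribution used after the deviation, and give each facility to the block of $\Pi_{t-1}$ containing its block of $\Pi_{t'}$. Every agent outside the coalition still has an acceptable facility in her own block. So does every member with $B_i'=B_i$. For any other member, the child containing $x_i$ and $B_i'$ lies within one block of $\Pi_{t-1}$, so she is served as well.

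Hence $\Pi_{t-1}$ is feasible for the true profile, contradicting the minimality of $t$. ∎

## 4 Analysis of the approximation ratio of Mechanism 1

**Theorem 2.** *Mechanism 1 has ratio at most $4^{k-1}n$ for the social cost, and at most $2k\,4^{k-1}n^{1/q}$ for every $\ell_q$ objective.*

*Proof.* Let $K_j$ be the partition obtained by closing the gaps of ranks $1,\dots,j$. Let $j^*$ be the least index for which $K_{j^*}$ is feasible, and let $j'$ be the least break with $j'\ge j^*$.

The partition $\Pi_{j'}=K_{j'}$ is feasible, so the mechanism stops no later than step $j'$. Therefore every agent's cost is at most $S_{j'}$. If $j^*=0$, all costs are zero, so assume $j^*\ge1$. No index $j$ with $j^*\le j<j'$ is a break, so $S_{j+1}\le4S_j$ for all such $j$. This gives
$$S_{j'}\le4^{j'-j^*}S_{j^*}.\tag{1}$$

Now fix any outcome $\mathbf y$ and assign each agent to a nearest acceptable facility. For each facility in use, take the smallest interval containing its agents, and let $\Lambda$ be the sum of the lengths of these intervals. A nonzero length is at most the sum of the costs of two distinct agents assigned to that facility. Hence
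$$\Lambda\le COST_1(\mathbf y)\qquad\text{and}\qquad\Lambda\le2k\cdot COST_\infty(\mathbf y).\tag{2}$$

Call a gap *spanned* if it lies in one of these intervals. The spanned gaps have total length at most $\Lambda$, and closing exactly these gaps gives a feasible partition.

Let $a=\max\{0,m-k\}$. Every feasible partition closes at least $a$ gaps, so $S_a\le\Lambda$ and $j^*\ge a$. Since $K_{j^*-1}$ is infeasible, some spanned gap has rank at least $j^*$, and so $g_{j^*}\le\Lambda$. It follows that
$$S_{j^*}\le(1+j^*-a)\Lambda\le4^{j^*-a}\Lambda.$$
By (1) and $j'-a\le k-1$, every agent's cost is at most $4^{k-1}\Lambda$. Both claims now follow from (2) and $COST_\infty\le COST_q$. ∎

## 5 Lower bounds

Section 5.1 shows that the dependence on $n$ is necessary, even with randomization. Section 5.2 shows that deterministic mechanisms must also pay a factor exponential in $k$.

### 5.1 Randomized mechanisms

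**Theorem 3.** *Let $k\ge3$, $n\ge5$ and $\nu=\lfloor(n-3)/2\rfloor$. Every randomized strategyproof mechanism has ratio at least $\nu^{1/q}/5$ for the $\ell_q$ objective.*

*Proof.* Suppose the ratio is a finite number $\rho$, and let $L\ge2$. The true profile consists of:

* $\nu$ agents at $0$ who accept $\{F_1,F_2\}$;
* $n-3-\nu\ge\nu$ agents at $1$ who accept $\{F_3\}$;
* an agent $v$ at $L$ who accepts $\{F_1,F_2\}$;
* agents $u_1$ and $u_2$ at $0$, where $u_j$ accepts $\{F_j,F_3\}$.

Nobody accepts any other facility. We also consider the two profiles in which one agent $u_j$ reports $\{F_j\}$.

The outcome $(y_1,y_2,y_3)=(0,L,1)$ gives $u_2$ cost $1$ and everyone else cost $0$, even if $u_1$ reports $\{F_1\}$. By symmetry, $OPT_q\le1$ in all three profiles. Put $\varepsilon=\rho/\nu^{1/q}$. In each of these profiles, the two large groups force
$$\mathbb E\min\{|y_1|,|y_2|\}\le\varepsilon,\qquad\mathbb E|y_3-1|\le\varepsilon.$$
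Call an outcome *bad* if some agent's reported cost is at least $L/2$. By Markov's inequality, this has probability at most $2\rho/L$.

Consider the true profile. Unless the outcome is bad, $v$ is served by some $F_j$ with $j\in\{1,2\}$ and $y_j>L/2\ge1$. Then $u_j$ has cost at least $1-|y_3-1|$. So one of $u_1,u_2$, say $u_1$, has expected cost at least
$$\tfrac12(1-\varepsilon-2\rho/L).$$

Now let $u_1$ report $\{F_1\}$. Unless the outcome is bad, $|y_1|<L/2$. Then $v$ must be served by $F_2$, so $y_2>L/2$, and the true cost of $u_1$ is at most $|y_1|=\min\{|y_1|,|y_2|\}$. In a bad outcome, her true cost is at most $|y_3|\le1+|y_3-1|$. Her expected true cost is therefore at most $2\varepsilon+2\rho/L$.

Strategyproofness gives $\frac12(1-\varepsilon-2\rho/L)\le2\varepsilon+2\rho/L$. Letting $L\to\infty$ yields $\varepsilon\ge1/5$. ∎

The bound survives a relaxation of strategyproofness. If a lie may reduce an agent's expected cost by a factor of at most $\lambda$, the same calculation gives $\rho\ge\nu^{1/q}/(1+4\lambda)$.

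### 5.2 Deterministic mechanisms

**Theorem 4.** *Let $k\ge48$ and $n\ge2k^2$. Every deterministic strategyproof mechanism has ratio at least*
$$\tfrac1{13}\,(6/5)^{\lfloor k/16\rfloor}\,\lfloor n/4\rfloor^{1/q}$$
*for the $\ell_q$ objective.*

Fix such a mechanism with a finite ratio $\rho\ge1$. We build an instance in which it must choose one of many *teams* of facilities. Whichever team it chooses, two agents compete for one facility of that team.

**Locations.** Let $r=\lfloor k/16\rfloor+1\ge4$. Take points $w_0<\dots<w_{2r}$ whose consecutive gaps have lengths
$$\beta^{r-1},\dots,\beta,\,1,\,1,\,\beta,\dots,\beta^{r-1},\qquad\beta=6/5.$$
Adjacent gaps differ by a factor of at most $\beta$. Write $G=\beta^{r-1}$, $D=w_{2r}-w_0$ and $L=3\rho D$. The *remote point* is $w_{2r}+L$.

**Facilities.** The teams are $\tau=0,\dots,2r-3$, and team $\tau$ has the interval $I_\tau=[w_\tau,w_{\tau+3}]$. Each team has two agents called its *owners*, one at each end of its interval. It also has eight facilities:

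* one *main facility* $M_\tau$;
* five *tokens*;
* one *helper* for each of its two owners.

This uses $16(r-1)\le k$ facilities. Nobody accepts the remaining ones, and we ignore them. Let $T_\tau$ consist of $M_\tau$, the tokens of $\tau$, and the helpers of the owners of all *other* teams.

**Agents.** The *base profile* has three kinds of agents.

* An owner of $\tau$ accepts all main facilities, all tokens of other teams, and her own helper. The only facility of $T_\tau$ that she accepts is $M_\tau$.
* For each team $\tau$, each token $X$ of $\tau$ and each facility $Y\notin T_\tau$, a *guard* at the remote point accepts $\{X,Y\}$.
* The remaining agents are divided as evenly as possible into two *crowds*, at $w_1$ and $w_{2r-1}$. They accept all tokens.

There are at most $k/4+5k^2/8\le k^2$ owners and guards, so each crowd has at least $\lfloor n/4\rfloor$ members.

**Deviations.** An owner *selects* a set of teams by reporting exactly the tokens of those teams. A team is *open* if it belongs to every selected set; in the base profile all teams are open. A profile is *admissible* if it arises from the base profile by at most three owners making selections, and some team is open.

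For an open team $\tau$ in an admissible profile, consider the following outcome:

1. Put a token of $\tau$ at each crowd and at each selecting owner.
2. Put the helpers of the other teams at their owners.
3. Put $M_\tau$ at one end of $I_\tau$.
4. Put all remaining facilities at the remote point.

Every guard has reported cost zero. So does every other agent, except possibly one owner of $\tau$. Thus $OPT_q\le|I_\tau|\le D$. If an owner of $\tau$ is selecting, we can put $M_\tau$ at the other owner, and then $OPT_q=0$. Consequently the mechanism has the following property.

> **(∗)** In every admissible profile, all reported costs are at most $L/3$, and they are all zero if $OPT_q=0$.

Call a facility *local* if it is built within distance $L/3$ of $[w_0,w_{2r}]$. By (∗), owners and crowd members are served by local facilities, and guards by facilities that are not local.

**Lemma 2.** *In every admissible profile, exactly one team $\tau$ has a local token. This team is open, and all local facilities belong to $T_\tau$.*

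*Proof.* The crowds need a local token $X$, of some team $\tau$. For each $Y\notin T_\tau$, the guard who accepts $\{X,Y\}$ forces $Y$ not to be local. In particular, no token of another team is local. Every selecting owner needs a local token, so her selection contains $\tau$. ∎

We call this team *active*. By Lemma 2, a non-selecting owner of the active team $\tau$ pays exactly her distance to $M_\tau$.

**Lemma 3.** *Consider an admissible profile with at most two selecting owners, none of whom belongs to the active team $\tau$. Then $M_\tau$ is built in $I_\tau$.*

*Proof.* Let one owner of $\tau$ deviate by selecting $\{\tau\}$. The new profile is admissible and has optimum zero. Its only open team is $\tau$, so $\tau$ is active. The other owner has cost zero, so $M_\tau$ is built at that owner's location.

The deviating owner thus obtains true cost at most $|I_\tau|$. By strategyproofness, her distance to $M_\tau$ before the deviation was at most $|I_\tau|$. The same holds for the other owner, and the two bounds together place $M_\tau$ in $I_\tau$. ∎

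Now let $\tau$ be the active team in the base profile. One of its owners has cost $c\ge|I_\tau|/2$. Call her $i$, and let $w_j$ be her location. If $g$ is the length of the gap of $I_\tau$ adjacent to $w_j$, then
$$c\ge\frac g2\Bigl(1+\frac56+\frac{25}{36}\Bigr)=\frac{91}{72}\,g>\beta g.\tag{3}$$

**Lemma 4.** *We have $j\in\{0,1,2r-1,2r\}$.*

*Proof.* Suppose that $2\le j\le2r-2$. Put $a=w_j-w_{j-1}$ and $b=w_{j+1}-w_j$. One of these equals $g$, so (3) gives $c>\max\{a,b\}$.

Teams $j-2$ and $j-1$ exist, and neither is $\tau$, since $\tau\in\{j-3,j\}$. Their intervals are $[w_{j-2},w_{j+1}]$ and $[w_{j-1},w_{j+2}]$.

Let $i$ select these two teams. One of them becomes active. The two cases are mirror images, so assume it is team $j-1$. Agent $i$ truly accepts $M_{j-1}$, so strategyproofness keeps this facility at distance at least $c$ from $w_j$. By Lemma 3 it lies in $[w_j-a,\,w_{j+2}]$. Since $c>a$, it lies at or to the right of $w_j+c$. Hence the owner $i'$ of team $j-1$ located at $w_{j-1}$ has cost at least
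$$a+c>a+b.$$

Starting from this profile, let $i'$ select $\{j-2\}$. Team $j-2$ is now the only open team, so it is active. By Lemma 3, $M_{j-2}$ lies in $[w_{j-2},w_{j+1}]$. Moreover,
$$w_{j-1}-w_{j-2}\le\beta a\le a+b,\qquad w_{j+1}-w_{j-1}=a+b,$$
where the first bound uses $b\ge5a/6$. Agent $i'$ truly accepts $M_{j-2}$, so her cost is now at most $a+b$. She has gained by misreporting, a contradiction. ∎

*Proof of Theorem 4.* We treat $j\in\{0,1\}$; the other two cases are the same with the other crowd.

If $j=0$, then (3) gives $c\ge\frac{91}{72}G$, while $w_1-w_0=G$. If $j=1$, then (3) gives $c>G$. In both cases, every point at distance at least $c$ from $w_j$ is at distance at least $G/4$ from $w_1$.

Let $\sigma=r-1$. This central team has $|I_\sigma|=3.2$. It differs from $\tau$, because $\tau\in\{0,1,2r-4,2r-3\}$ and $r\ge4$. Starting from the base profile, let $i$ select $\{\sigma\}$. The new profile has $OPT_q\le3.2$, and its active team is $\sigma$.

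Agent $i$ truly accepts every token of $\sigma$. By strategyproofness, all these tokens are at distance at least $c$ from $w_j$, and hence at least $G/4$ from $w_1$. No other token is local, so every member of the crowd at $w_1$ pays at least $G/4$. Therefore
$$3.2\,\rho\ge\lfloor n/4\rfloor^{1/q}\,G/4.$$
Since $G=(6/5)^{\lfloor k/16\rfloor}$, the theorem follows. ∎

*Proof of the Main Theorem.* Theorems 1 and 2 give the upper bound. Since $n\ge18$, we have $\nu\ge n/3$, so Theorem 3 gives the randomized lower bound $n^{1/q}/15$. This also implies the deterministic lower bound for $k<48$. For $k\ge48$, apply Theorem 4 with $(6/5)^{1/16}>1.01$ and $\lfloor n/4\rfloor\ge n/5$. ∎

## 6 Generalization

**General metric spaces.** For two facilities, a constant ratio is possible in every metric space [7]. With more facilities, even a finite ratio may be impossible.

**Theorem 5.** *Let $k\ge80$, $n\ge2k^2$ and $1\le q\le\infty$. For every $\rho\ge1$, there is a metric space with eleven points in which no deterministic strategyproof mechanism has ratio $\rho$.*

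*Proof.* Take the vertices $w_0,\dots,w_9$ of a cycle with unit edges, together with a remote point at distance $L=9\rho$ from each vertex. Repeat the construction of Section 5.2 with ten teams $\tau\in\mathbb Z_{10}$, where $I_\tau$ is the path $w_\tau,\dots,w_{\tau+3}$. This uses $80$ facilities. Put the crowds at any two vertices, and call a facility local if it is built on the cycle.

Every admissible profile has $OPT_q\le3$. So a mechanism with ratio $\rho$ satisfies (∗), and Lemma 2 holds unchanged. Lemma 3 also holds, because the points within distance $3$ of both ends of $I_\tau$ are exactly the vertices of $I_\tau$.

In the base profile, some owner of the active team has cost $c\ge3/2$. Let $w_j$ be her location. Teams $j-2$ and $j-1$ now exist for every $j$. Distances among $w_{j-2},\dots,w_{j+2}$ are the same as on a line with unit gaps. The proof of Lemma 4 therefore applies with $a=b=1$ and produces a profitable misreport. ∎

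**Universally strategyproof mechanisms.** Such a mechanism is a distribution, independent of the reports, over deterministic strategyproof mechanisms. Theorem 4 holds for these mechanisms with a further loss of a factor $8$.

To see this, note that Lemmas 2–4 use only strategyproofness and (∗), and that the number of admissible profiles does not depend on $L$. Choose $L$ sufficiently large. By Markov's inequality and a union bound, the sampled mechanism satisfies (∗) with probability at least $1/2$. Whenever it does, its cost is at least $\lfloor n/4\rfloor^{1/q}G/4$ on one of four fixed profiles, one for each value of $j$. For one of the four profiles, this happens with probability at least $1/8$.

## 7 Conclusion

For three or more heterogeneous facilities on a line, the best deterministic ratio is $2^{\Theta(k)}n$ for the social cost and $2^{\Theta(k)}$ for the maximum cost. For each fixed $k\ge3$, randomization changes the best ratio by at most a constant factor. The constant social-cost ratio of Li et al. is therefore specific to two facilities, even among randomized mechanisms.

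Three questions remain open. The base of the exponential is located only between $1.01$ and $4$. We do not know whether a mechanism that is strategyproof only in expectation can achieve ratio $\mathrm{poly}(k)\cdot n$. In general metric spaces, we have not settled whether a finite ratio is possible with randomization, or deterministically for $3\le k<80$.

## References

[1] E. Anastasiadis and A. Deligkas. Heterogeneous facility location games. AAMAS 2018.

[2] H. Aziz, S. Mackenzie and M. Suzuki. Anchoring for truthfulness: The Random-Anchor Volume mechanism for multi-facility location. arXiv:2608.16550, 2026.

[3] H. Chan, A. Filos-Ratsikas, B. Li, M. Li and C. Wang. Mechanism design for facility location problems: A survey. IJCAI 2021.

[4] D. Fotakis and C. Tzamos. On the power of deterministic mechanisms for facility location games. *ACM Transactions on Economics and Computation*, 2014.

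[5] D. Fotakis and C. Tzamos. Strategyproof facility location for concave cost functions. *Algorithmica*, 2016.

[6] P. Kanellopoulos and A. A. Voudouris. Discrete truthful heterogeneous two-facility location: The line and beyond. arXiv:2607.21046, 2026.

[7] M. Li, P. Lu, X. Sha, Y. Yao and J. Zhang. Strategyproof mechanism for two heterogeneous facilities with constant approximation ratio. *Games and Economic Behavior*, 2026.

[8] M. Li, P. Lu, Y. Yao and J. Zhang. Strategyproof mechanism for two heterogeneous facilities with constant approximation ratio. arXiv:1907.08918, 2019; IJCAI 2020.

[10] P. Lu, X. Sun, Y. Wang and Z. A. Zhu. Asymptotically optimal strategy-proof mechanisms for two-facility games. EC 2010.

[11] H. Moulin. On strategy-proofness and single peakedness. *Public Choice*, 1980.

[12] A. D. Procaccia and M. Tennenholtz. Approximate mechanism design without money. EC 2009.

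[13] J. Schummer and R. V. Vohra. Strategy-proof location on a network. *Journal of Economic Theory*, 2002.

[14] P. Serafino and C. Ventre. Heterogeneous facility location without money on the line. ECAI 2014.

[15] X. Sha, S. Bao, H. Chan, V. Chau, K. C. K. Fong and M. Li. Facility location games with optional preferences: A revisit. AAAI 2025.

[16] H. Yuan, K. Wang, K. C. K. Fong, Y. Zhang and M. Li. Facility location games with optional preference. ECAI 2016.
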